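\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hm}{\mathcal H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\supp}{supp}
\title{Large Sidon Sets in Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A subset of a group is a Sidon set if its nontrivial quotients are all distinct. We decide for which connected Lie groups this condition can be imposed without loss of Hausdorff dimension. Such a group contains a Borel Sidon set of full dimension if and only if its Lie algebra is not perfect, and in the perfect case at least half a dimension is lost. Every compact subset of the group contains Borel Sidon sets of dimension arbitrarily close to its own if and only if the group is solvable. The positive results come from a construction that avoids countably many additive equations inside the support of a prescribed measure, at the cost of an arbitrarily slowly growing factor in the ball condition.
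\end{abstract}
\maketitle

\section{Introduction}
A subset $F$ of a group is a \emph{Sidon set} if
\begin{equation}\label{sidon}
xy^{-1}=zw^{-1},\quad x,y,z,w\in F,\quad x\neq y
\qquad\Longrightarrow\qquad x=z,\ y=w .
\end{equation}
Two questions about such sets have a long history. How large can a Sidon set in a given group be? And how large a Sidon set can be found inside an arbitrary prescribed set? For the second question, Koml\'os, Sulyok and Szemer\'edi \cite{KSS} proved that any $n$ integers include a Sidon set of size $c\sqrt n$. The value of $c$ is the subject of a problem of Erd\H os, with recent progress by Bailleul and Riblet \cite{BR}. Babai and S\'os \cite{BS} took up both questions in nonabelian groups. This paper concerns the same two questions in Lie groups, with size measured by Hausdorff dimension.

On the line, Keleti \cite{K98} constructed a compact Sidon set of dimension $1$. Thus the square root loss of the finite theory disappears. His method has been extended to other linear patterns \cite{K08,Maga,Yav}, to polynomial patterns by M\'ath\'e \cite{Mathe}, and to smooth patterns by Fraser and Pramanik \cite{FP}. The general nonlinear theorems give only a fraction of the ambient dimension, and so do not tell whether Keleti's phenomenon survives for the nonlinear equation \eqref{sidon}. They also place the avoiding set freely in a cube, and not inside a given fractal. In Euclidean space the latter restriction is mild: one can intersect the given set with a similar copy of a Sidon set of full dimension, using the intersection theorems of Kahane and Mattila \cite[Chapter 13]{Mattila}. We claim no novelty for that case.

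In the opposite direction, noncommutativity is known to make product sets large. See Gowers \cite{Gowers} for finite groups, Lindenstrauss and de Saxc\'e \cite{LS} for $\SU(2)$, Boutonnet, Ioana and Salehi Golsefidy \cite{BIS} for simple Lie groups, and He and de Saxc\'e \cite{HS} for perfect ones.

We locate the boundary between the two behaviours for all connected Lie groups. It turns out to be different for the two questions. To our knowledge neither classification has appeared before.

\subsection{Main results}
Throughout, $G$ is a connected Lie group of dimension $D\geq1$ with Lie algebra $\g$ and identity $e$. It carries a left-invariant Riemannian distance $d$. We write $\Hm^s$ for Hausdorff measure, $\dim$ for Hausdorff dimension, and $B(x,r)$ for a closed ball. Recall that $\g$ is \emph{perfect} if $[\g,\g]=\g$.

\begin{theorem}\label{ambient}\leavevmode
\begin{enumerate}[(a)]
\item If $\g$ is not perfect, then every Borel subset of $G$ of positive Haar measure contains a compact Sidon set of dimension $D$.
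\item If $\g$ is perfect, then every Borel Sidon set in $G$ has dimension at most $D-\frac12$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{relative}\leavevmode
\begin{enumerate}[(a)]
\item If $\g$ is solvable and $s>0$, then every Borel set $E\subseteq G$ with $\Hm^s(E)>0$ contains a compact Sidon set of dimension at least $s$.
\item If $\g$ is not solvable, then there is a compact set $E\subseteq G$ of dimension at least $3$ all of whose Borel Sidon subsets have dimension at most $\dim E-\frac12$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}[(a)]
\item The theorems decide exactly when dimension must be lost. They do not determine the amount lost, which we leave open even for $\SL_2(\R)$. They also have no bearing on the finite problems mentioned above.
\item In the proof of Theorem \ref{relative}(a), the Sidon property is forced through a homomorphism to $\R$. The image of $E$ under this homomorphism may have dimension zero. We therefore need a method that asks for nothing more than the absence of atoms.
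\end{enumerate}

Our third result supplies that method.

\begin{theorem}\label{general}
Let $X$ be a metric space, and let $\mu_1,\mu_2,\dots$ be a finite or infinite sequence of compactly supported Borel probability measures on $X$. Consider countably many equations
\begin{equation}\label{eqs}
\psi_{q,1}(x_1)+\dots+\psi_{q,v_q}(x_{v_q})=0,\qquad q=1,2,\dots,
\end{equation}
where each $\psi_{q,i}:X\to\R$ is continuous and has $\mu_k$-null level sets for every $k$. Let $\omega:(0,\infty)\to[1,\infty)$ satisfy $\omega(r)\to\infty$ as $r\to0$.

Then there are compact sets $F_k\subseteq\supp\mu_k$ and probability measures $\nu_k$ on $F_k$ with the following properties.
\begin{enumerate}[(a)]
\item No equation \eqref{eqs} has a solution with $x_i\in F_{k_i}$ for which the pairs $(k_i,x_i)$ are distinct.
\item For all $k$, all $x\in X$ and all $r>0$,
\begin{equation}\label{ball}
\nu_k(B(x,r))\leq 2\,\omega(r)\,\mu_k(B(x,2r)).
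\end{equation}
\end{enumerate}
\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}[(a)]
\item By (a), the set $\bigcup_kF_k$ contains no solution in distinct points. If an equation $\psi(x_1)-\psi(x_2)=0$ is on the list, then the sets $F_k$ are also pairwise disjoint, even when all the $\mu_k$ coincide. This is used in the proof of Theorem \ref{ambient}(b).
\item The proof combines several known devices. Postponing each constraint to a much finer scale is Keleti's idea \cite{K98}, and we organise the constraints in a queue as in \cite{FP}. Forcing an expression to lie near a half-integer is as in \cite{Mathe}. The use of a large generic frequency goes back to Erd\H os's argument for sum-free subsets \cite{Erdos} and to Kaufman's constructions of Kronecker sets \cite{Kaufman}.
\end{enumerate}

We use Frostman's lemma in the following form \cite[Theorem 8.8]{Mattila}. A Borel set with $\Hm^s(E)>0$ contains the support of a compactly supported probability measure satisfying
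\begin{equation}\label{frostman}
\mu(B(x,r))\leq Ar^s\qquad\text{for all }x\text{ and }r,
\end{equation}
for some constant $A$. Conversely, a set carrying such a measure has dimension at least $s$. These statements pass to Lie groups through coordinate charts.

\subsection{Layout}
Section \ref{sec-examples} gives examples and discusses optimality. Section \ref{sec-single} treats one equation on one scale, and Section \ref{sec-general} iterates this step to prove Theorem \ref{general}. Part (a) of Theorems \ref{ambient} and \ref{relative} is proved in Section \ref{sec-positive}, and part (b) in Section \ref{sec-perfect}. A convolution estimate for three-dimensional groups is deferred to the appendix.

\section{Examples}\label{sec-examples}
\subsection{Three kinds of groups}
The Heisenberg groups, the $ax+b$ group and the group of rigid motions of the plane are solvable. In these groups the dimension of every Borel set is the supremum of the dimensions of its compact Sidon subsets. The groups $\mathrm U(2)$ and $\mathrm{GL}_2^+(\R)$ contain Sidon sets of full dimension, but they also contain compact sets in which a loss is unavoidable. The group $\SL_n(\R)$, $n\geq2$, and the group of rigid motions of $\R^3$ have perfect Lie algebras, so they contain no Borel Sidon set of full dimension.

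\subsection{Diagonal equations inside a given subset of the line}
Let $\Psi$ be the set of nonconstant functions $p(x)+c\log|x|$ on $X=\R\setminus\{0\}$, with $p\in\mathbb Q[x]$ and $c\in\mathbb Q$. These functions have countable level sets. Given a Borel set $E\subseteq\R$ of positive dimension, take measures $\mu_k$ supported in $E\setminus\{0\}$ that satisfy \eqref{frostman} with positive exponents tending to $\dim E$. Apply Theorem \ref{general} with $\omega(r)=1+\log^+(1/r)$.

We obtain a $\sigma$-compact set $F\subseteq E$ with $\dim F=\dim E$ such that
\[
\psi_1(x_1)+\dots+\psi_v(x_v)\neq0
\]
for all $v\geq1$, all $\psi_i\in\Psi$ and all distinct $x_i\in F$. In particular $F$ is a Sidon set for both addition and multiplication. The same set avoids diagonal polynomial equations of every degree and in any number of variables.

\subsection{Discussion on optimality}
The factor $\omega$ in \eqref{ball} cannot be replaced by a constant. To see this, fix $0<s\leq1$, put $\rho=2^{-1/s}$, and let
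\[
C=\Bigl\{\sum_{j\geq1}\epsilon_j\rho^j:\epsilon_j\in\{0,1\}\Bigr\}.
\]
The restriction of $\Hm^s$ to $C$ is a positive multiple of the image of the coin-tossing measure $\mathbb P$. Let $S$ be a Borel set of digit sequences with $\mathbb P(S)>0$, and let $T_j$ change the $j$th digit. Approximating $S$ by cylinder sets shows that $\mathbb P(S\,\triangle\,T_jS)\to0$. Hence $S\cap T_jS\cap T_lS\cap T_jT_lS$ is nonempty for all large $j\neq l$. Every Borel subset of $C$ of positive $\Hm^s$-measure therefore contains four points
\[
x,\quad x+\rho^j,\quad x+\rho^l,\quad x+\rho^j+\rho^l,
\]
and is not a Sidon set.

We do not know whether the number $\frac12$ in Theorem \ref{ambient}(b) is ever sharp. The upper triangular subgroup of $\SL_2(\R)$ is solvable and two-dimensional. So our results place the supremum of the dimensions of Borel Sidon sets in $\SL_2(\R)$ between $2$ and $\frac52$.

\section{Avoidance on a single scale}\label{sec-single}
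The following proposition removes all solutions of one equation from finitely many sets. Its important feature is that the proportion of mass retained depends only on the number of variables. It does not depend on the number of sets or on their size.

\begin{proposition}\label{single}
Let $\psi_1,\dots,\psi_v:X\to\R$ be continuous. For each $i$, let $\mathcal R_i$ be a finite collection of compact sets. Suppose that each $R\in\mathcal R_i$ carries a nonzero finite measure $\mu_R$ for which the level sets of $\psi_i$ are null. Then there are compact subsets $R'\subseteq R$ such that
\begin{enumerate}[(a)]
\item $\mu_R(R')\geq\mu_R(R)/(8v)$ for every $R$;
\item $\psi_1(x_1)+\dots+\psi_v(x_v)\neq0$ whenever $x_i\in R_i'$ with $R_i\in\mathcal R_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I_1,\dots,I_v\subset\R/\mathbb Z$ be closed arcs of length $1/(4v)$, with $I_1$ centred at $\frac12$ and the others centred at $0$. For a real number $\lambda$ to be chosen, put
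\[
R'=\{x\in R:\lambda\psi_i(x)\bmod1\in I_i\},\qquad R\in\mathcal R_i .
\]
If $x_i\in R_i'$ for every $i$, then $\lambda\sum_i\psi_i(x_i)$ lies within $\frac18$ of $\frac12+\mathbb Z$. So (b) holds for any $\lambda$.

For (a), choose real trigonometric polynomials $p_i\leq 1_{I_i}$ with mean at least $3/(16v)$. For $R\in\mathcal R_i$, let $\sigma_R$ be the image of $\mu_R/\mu_R(R)$ under $\psi_i$. Then
\begin{equation}\label{minorant}
\frac{\mu_R(R')}{\mu_R(R)}\geq\frac3{16v}-\sum_{m\neq0}|\widehat{p_i}(m)|\,|\widehat{\sigma_R}(m\lambda)| .
\end{equation}
The measure $\sigma_R$ has no atoms, so $\sigma_R\times\sigma_R$ gives no mass to the diagonal. For $m\neq0$, dominated convergence gives Wiener's lemma:
\[
\frac1T\int_0^T|\widehat{\sigma_R}(m\lambda)|^2\,d\lambda
=\iint\frac1T\int_0^Te^{2\pi im\lambda(y'-y)}\,d\lambda\,d\sigma_R(y)\,d\sigma_R(y')\longrightarrow0
\]
as $T\to\infty$. Only finitely many pairs $(R,m)$ contribute to \eqref{minorant}. Hence there is one $\lambda$ for which all the sums in \eqref{minorant} are at most $1/(16v)$, and (a) follows.
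\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec-general}
\subsection{Construction of the sets $F_k$}
We construct finite families $\mathcal E_j$ of \emph{cells}. A cell is a compact set $Q$ together with a label $k$ and a weight $w(Q)>0$, such that $Q\subseteq\supp\mu_k$ and $\mu_k(Q)>0$. Cells of $\mathcal E_j$ with the same label are disjoint. Cells with different labels may overlap, and are always regarded as distinct.

We also keep a queue. Its entries have the form $(q;P_1,\dots,P_{v_q})$, where the $P_i$ are distinct cells from one family $\mathcal E_j$. At the start, both $\mathcal E_0$ and the queue are empty, and $M_0=r_0=1$.

\subsubsection*{Step $j\geq1$}
Let $n_j$ be the number of cells in the first entry of the queue, or $n_j=1$ if the queue is empty. Put $M_j=16n_jM_{j-1}$. Choose $0<r_j<r_{j-1}/2$ so that
\begin{equation}\label{choice}
\omega(r)\geq M_j\qquad\text{for }0<r<r_j .
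\end{equation}
If the sequence of measures has a $j$th term, adjoin to $\mathcal E_{j-1}$ the cell $\supp\mu_j$, with label $j$ and weight $1$. Then carry out three operations.

\emph{Subdivision.} Let $Q$ be a cell with label $k$. By inner regularity, $Q$ contains finitely many disjoint compact \emph{pieces} of positive $\mu_k$-measure and diameter at most $r_j$, whose union has measure at least $\mu_k(Q)/2$. Give these pieces the label $k$, and divide $w(Q)$ among them in proportion to their $\mu_k$-measures.

\emph{Thinning.} If the queue is nonempty, remove its first entry $(q;P_1,\dots,P_{v_q})$. Let $\mathcal R_i$ be the collection of current pieces descended from $P_i$. No piece belongs to two of these collections. Apply Proposition \ref{single} to the functions $\psi_{q,i}$, equipping a piece of label $k$ with the restriction of $\mu_k$. Replace each $R\in\mathcal R_i$ by $R'$, keeping its label and its weight. Leave the other pieces unchanged. The resulting sets are the cells of $\mathcal E_j$.

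\emph{Updating the queue.} Append, in any order, all entries $(q;P_1,\dots,P_{v_q})$ with $q\leq j$ and with $P_1,\dots,P_{v_q}$ distinct cells of $\mathcal E_j$.

\medskip
Only finitely many entries are added at each step, so every entry is eventually processed. Let $F_k$ be the intersection, over $j\geq k$, of the unions of the cells of $\mathcal E_j$ with label $k$. This set is compact. The weight of a cell is the sum of the weights of its children. The weights therefore define a probability measure on the infinite branches of the tree of cells with label $k$. Each branch shrinks to a point of $F_k$, and we let $\nu_k$ be the image measure.

\subsection{Nonexistence of solutions}
Fix $q$, and let $x_i\in F_{k_i}$, $1\leq i\leq v_q$, with the pairs $(k_i,x_i)$ distinct. Take $j\geq\max(q,k_1,\dots,k_{v_q})$ so large that any two different points among the $x_i$ are more than $r_j$ apart. Let $P_i\in\mathcal E_j$ be the cell with label $k_i$ containing $x_i$. These cells are distinct, so $(q;P_1,\dots,P_{v_q})$ joins the queue at step $j$. At the step where it is processed, $x_i$ lies in a thinned piece descended from $P_i$. By Proposition \ref{single}(b), the points $x_i$ do not solve the $q$th equation. This proves (a).

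\subsection{The ball condition}
For a cell or piece $Q$ of label $k$, consider the ratio $w(Q)/\mu_k(Q)$. It equals $1$ when the label is introduced. Subdivision multiplies it by at most $2$, and thinning at step $j$ multiplies it by at most $8n_j$. So the ratio is at most $M_j$ for the cells of $\mathcal E_j$. Consequently, the pieces $R$ of label $k$ satisfy, before thinning,
\[
w(R)\leq2\mu_k(R)\ \text{ at step }k,\qquad
w(R)\leq2M_j\,\mu_k(R)\ \text{ at step }j+1>k .
\]

At any step $j\geq k$, the mass $\nu_k(B(x,r))$ is at most the total weight of the pieces of label $k$ that meet $B(x,r)$. These pieces are disjoint, and they lie in $B(x,2r)$ if $r_j\leq r$. When $r\geq r_k$, step $k$ thus gives $\nu_k(B(x,r))\leq2\mu_k(B(x,2r))$. Otherwise $r_{j+1}\leq r<r_j$ for some $j\geq k$. Then step $j+1$ and \eqref{choice} give
\[
\nu_k(B(x,r))\leq2M_j\,\mu_k(B(x,2r))\leq2\,\omega(r)\,\mu_k(B(x,2r)).
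\]
This proves (b) and completes the proof of Theorem \ref{general}. \qed

\section{Sidon sets from homomorphisms}\label{sec-positive}
\subsection{A sufficient condition}
\begin{proposition}\label{hom}
Let $N$ be a closed subgroup of $G$, let $\pi:N\to\R$ be a continuous homomorphism, and let $g\in G$. Suppose that $\mu$ is a probability measure with compact support in $Ng$ that satisfies \eqref{frostman}. Suppose also that the level sets of $\psi(x)=\pi(xg^{-1})$ are $\mu$-null. Then $\supp\mu$ contains a compact Sidon set of dimension at least $s$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{general} on $X=\supp\mu$, with the single measure $\mu$, with $\omega(r)=1+\log^+(1/r)$, and with all the equations
\[
m_1\psi(x_1)+\dots+m_v\psi(x_v)=0,\qquad v\geq1,\quad m_i\in\mathbb Z\setminus\{0\}.
\]
By \eqref{ball}, the resulting compact set $F$ has dimension at least $s$. Moreover $\psi$ is injective on $F$, and $\psi(F)$ is linearly independent over $\mathbb Q$.

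For $x,y\in F$ we have $xy^{-1}\in N$ and $\pi(xy^{-1})=\psi(x)-\psi(y)$. So $xy^{-1}=zw^{-1}$ implies $\psi(x)+\psi(w)=\psi(y)+\psi(z)$. By independence, $\{x,w\}=\{y,z\}$ as multisets. If $x\neq y$, this forces $x=z$ and $y=w$.
\end{proof}

\subsection{Reduction to simply connected groups}
Right translations preserve quotients and are locally bi-Lipschitz. Let $p:\widetilde G\to G$ be the universal cover. Choose a relatively compact symmetric open neighbourhood $V$ of the identity in $\widetilde G$ such that $p$ is injective on $V^2$. Then $p$ maps Sidon subsets of $V$ to Sidon sets of the same dimension.

Countably many right translates of $p(V)$ cover $G$. After passing to a part of the given set that still has positive measure, we may translate it into $p(V)$ and lift it. It is therefore enough to prove Theorems \ref{ambient}(a) and \ref{relative}(a) when $G$ is simply connected.

\subsection{Proof of Theorem \ref{ambient}(a)}
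Since $\g$ is not perfect, some nonzero linear functional on $\g$ vanishes on $[\g,\g]$. It integrates to a homomorphism $\pi:G\to\R$, whose level sets are hypersurfaces. Let $\mu$ be normalised Haar measure on a compact subset of the given set that has positive measure. Proposition \ref{hom} applies with $N=G$, $g=e$ and $s=D$. \qed

\subsection{Proof of Theorem \ref{relative}(a)}
A nontrivial simply connected solvable Lie group has a nonzero continuous homomorphism to $\R$. Its kernel is closed and solvable. By the homotopy sequence of a fibration, the kernel is also connected and simply connected. Iterating, we obtain closed subgroups
\[
G=G_0\supset G_1\supset\dots\supset G_D=\{e\}
\]
and continuous homomorphisms $\pi_i:G_i\to\R$ with kernel $G_{i+1}$.

Let $\mu$ be supported in $E$ and satisfy \eqref{frostman}. Take the largest $i$ for which some coset $G_ig$ has positive $\mu$-measure. Since $s>0$, the measure has no atoms, so $i<D$. Replace $\mu$ by its normalised restriction to $G_ig$. The level sets of $x\mapsto\pi_i(xg^{-1})$ are cosets of $G_{i+1}$, and they are null by the choice of $i$. Proposition \ref{hom} with $N=G_i$ finishes the proof. \qed

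\section{Groups with perfect Lie algebra}\label{sec-perfect}
In this section $\g$ is perfect, except in the final proof. Then $\operatorname{tr}\operatorname{ad}$ vanishes on $\g$, so $G$ is unimodular. We write
\[
f*\varphi(x)=\int f(xy^{-1})\varphi(y)\,dy,\qquad R_gf(x)=f(xg),\qquad L_gf(x)=f(g^{-1}x).
\]
Both translations are unitary on $L^2$, and $R_g(f*\varphi)=f*R_g\varphi$. All functions below are bounded, measurable and compactly supported.

\subsection{A smoothing inequality}
The next estimate says that convolution gains half a derivative. Inequalities of this type are known; compare \cite{Gowers,LS,BIS}. We prove the version that we need.

\begin{proposition}\label{smoothing}
There are a neighbourhood $V$ of $e$ and constants $C,\rho>0$ such that, for $f,\varphi$ supported in $V$ and $d(g,e)\leq\rho$,
\begin{equation}\label{smooth}
\|R_g(f*\varphi)-f*\varphi\|_2\leq C\,d(g,e)^{1/2}\,\|f\|_2\|\varphi\|_2 .
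\end{equation}
The same bound holds with $L_g$ in place of $R_g$.
\end{proposition}

\begin{proof}
\emph{Step 1: the three-dimensional simple subalgebras span $\g$.} Their span $\mathfrak i$ is invariant under $\operatorname{Ad}G$, so it is an ideal. Let $\mathfrak s$ be a Levi subalgebra of $\g$. Every real simple Lie algebra contains a copy of $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\R)$. So the ideal $\mathfrak i\cap\mathfrak s$ of $\mathfrak s$ meets every simple factor nontrivially, and hence equals $\mathfrak s$. It follows that $\g/\mathfrak i$ is solvable. It is also perfect, so it is zero.

Choose a basis $Y_1,\dots,Y_D$ of $\g$ with each $Y_i$ in such a subalgebra. By the inverse function theorem, every $g$ near $e$ can be written as $\exp(t_1Y_1)\cdots\exp(t_DY_D)$ with $|t_i|\lesssim d(g,e)$. By unitarity and the triangle inequality, it suffices to prove \eqref{smooth} for $g=\exp Y$, where $Y$ is a small element of one fixed three-dimensional simple subalgebra $\mathfrak h$.

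\emph{Step 2: decomposition into cosets.} Let $H$ be $\SU(2)$ or $\SL_2(\R)$, whichever has Lie algebra $\mathfrak h$. Let $\iota:W\to G$ be the associated local homomorphism, defined on a small open ball $W$ about the identity of $H$. Choose a small ball $Z\subset\R^{D-3}$ and a smooth transversal $\sigma:Z\to G$ with $\sigma(0)=e$. We may arrange that $(a,h)\mapsto\sigma(a)\iota(h)$ is a diffeomorphism from $Z\times W$ onto a neighbourhood of $e$. By right invariance, Haar measure in these coordinates is $J(a)\,da\,dh$, and we may take $J$ bounded.

Choose a symmetric neighbourhood $W_1$ of the identity with $W_1^3\subseteq W$. Take $V$ and $Y$ so small that $\exp_HY\in W_1$, and that $V$, $V^2$ and $V^2g^{-1}$ all lie in $\sigma(Z)\iota(W_1)$. For $a,b\in Z$ define functions on $H$, vanishing outside $W$, by
\[
k_{a,b}(h)=f\bigl(\sigma(a)\iota(h)\sigma(b)^{-1}\bigr),\qquad
\varphi_b(h)=\varphi\bigl(\sigma(b)\iota(h)\bigr).
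\]
With $\Phi=f*\varphi$, we then have
\[
\Phi(\sigma(a)\iota(h))=\int_Z(k_{a,b}*\varphi_b)(h)\,J(b)\,db\qquad\text{for }h\in W_1^2 .
\]
The function $R_g\Phi-\Phi$ vanishes outside $\sigma(Z)\iota(W_1)$. Apply Minkowski's inequality, Lemma \ref{three} of the appendix, and then the Cauchy--Schwarz inequality in $b$. For each $a$ this gives
\[
\int_{W_1}\bigl|(R_g\Phi-\Phi)(\sigma(a)\iota(h))\bigr|^2\,dh
\lesssim|Y|\,\|\varphi\|_2^2\int_Z\|k_{a,b}\|_{L^2(H)}^2\,J(b)\,db .
\]
For each $b$, right invariance of Haar measure gives $\int_Z\|k_{a,b}\|^2_{L^2(H)}J(a)\,da\leq\|f\|_2^2$. Integrating the last display against $J(a)\,da$ proves \eqref{smooth}.

Finally, the map $x\mapsto x^{-1}$ preserves Haar measure, reverses the order of convolution, and exchanges left and right translations. Taking $V$ symmetric, we obtain the statement for $L_g$.
\end{proof}

\subsection{Products of large sets}
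\begin{proposition}\label{product}
There is a compact symmetric neighbourhood $K$ of $e$ with the following property. Let $\mu,\nu$ be probability measures on $K$ that satisfy \eqref{frostman} with $s>D-\frac12$. Then $(\supp\mu)(\supp\nu)$ has Haar measure at least $c>0$, where $c$ depends only on $G$, $s$ and $A$.
\end{proposition}

\begin{proof}
Let $P_j$ be the probability density that is constant on $B(e,2^{-j})$ and zero elsewhere. Fix $j_0$ and $K$ so that $2^{-j_0}\leq\rho$, and so that $B(e,2^{1-j_0})K$ and $KB(e,2^{1-j_0})$ lie in $V$. For $j_0\leq j\leq n$ put
\[
f_j=P_j*P_{j+1}*\dots*P_n*\mu,\qquad
\varphi_j=\nu*P_n*\dots*P_{j+1}*P_j .
\]
The kernels applied to $\mu$ and $\nu$ are $O(2^{jD})$ and are supported in $B(e,2^{1-j})$. The left- and right-invariant distances are comparable on compact sets. So \eqref{frostman} shows that $f_j$ and $\varphi_j$ are $O(2^{j(D-s)})$. Both have integral $1$, and therefore
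\[
\|f_j\|_2+\|\varphi_j\|_2\lesssim2^{j(D-s)/2},
\]
uniformly in $n$.

Let $\Phi_j=f_j*\varphi_j$. For $j<n$ we have $f_j=P_j*f_{j+1}$ and $\varphi_j=\varphi_{j+1}*P_j$. Hence
\[
\Phi_{j+1}-\Phi_j=\bigl(\Phi_{j+1}-P_j*\Phi_{j+1}\bigr)
+\bigl(f_j*\varphi_{j+1}-f_j*\varphi_{j+1}*P_j\bigr).
\]
Each bracket is an average of differences between a convolution and its left or right translate by an element of $B(e,2^{-j})$. Proposition \ref{smoothing} gives
\[
\|\Phi_{j+1}-\Phi_j\|_2\lesssim2^{-j/2}\,2^{j(D-s)} .
\]
These bounds are summable because $s>D-\frac12$. Also $\|\Phi_{j_0}\|_2\leq\|\varphi_{j_0}\|_2\lesssim1$. Thus $\Phi_n=P_n*\mu*\nu*P_n$ is bounded in $L^2$ uniformly in $n$.

Since $\Phi_n$ converges weakly to $\mu*\nu$, this measure has a density that obeys the same $L^2$ bound. It is a probability measure on $(\supp\mu)(\supp\nu)$, so the Cauchy--Schwarz inequality completes the proof.
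\end{proof}

\subsection{Proof of Theorem \ref{ambient}(b)}
Suppose that $F$ is a Borel Sidon set with $\dim F>D-\frac12$. After a right translation, $F$ contains the support of a measure $\mu$ satisfying \eqref{frostman} with some $s>D-\frac12$, and this support lies in $K$ and in a coordinate chart. Let $\psi$ be one of the coordinate functions. Its level sets are $\mu$-null because $s>D-1$.

Choose $\varepsilon>0$ with $s-\varepsilon>D-\frac12$. Apply Theorem \ref{general} on $X=\supp\mu$, with $\mu_k=\mu$ for all $k\geq1$, with $\omega(r)=\max(1,r^{-\varepsilon})$, and with the single equation $\psi(x_1)-\psi(x_2)=0$. We obtain infinitely many pairwise disjoint compact sets $F_k\subseteq F$. Their measures $\nu_k$ satisfy \eqref{frostman} with exponent $s-\varepsilon$ and a constant independent of $k$. Inversion is bi-Lipschitz on $K$, so $F_1^{-1}$ carries such a measure too.

By Proposition \ref{product}, the compact sets $F_kF_1^{-1}$, $k\geq2$, have Haar measure bounded below by a positive constant. By \eqref{sidon} they are pairwise disjoint. They all lie in the compact set $K^2$, which is a contradiction. \qed

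\subsection{Proof of Theorem \ref{relative}(b)}
Now let $\g$ be any nonsolvable Lie algebra. It has a nonzero Levi subalgebra $\mathfrak s$, which is perfect and has dimension at least $3$. Let $S$ be the simply connected group with Lie algebra $\mathfrak s$, and let $\iota:S\to G$ be the corresponding homomorphism. It is an immersion, so it is bi-Lipschitz on a small closed ball $B$ about the identity.

Put $E=\iota(B)$, so that $\dim E=\dim S$. If $F\subseteq E$ is a Borel Sidon set, then $B\cap\iota^{-1}(F)$ is a Borel Sidon set in $S$ of the same dimension. Theorem \ref{ambient}(b), applied to $S$, gives $\dim F\leq\dim E-\frac12$. \qed

\section{Appendix}
It remains to prove the three-dimensional estimate used in Proposition \ref{smoothing}.

\begin{lemma}\label{three}
Let $H$ be $\SU(2)$ or $\SL_2(\R)$, and let $K_0\subseteq H$ be compact. For bounded measurable $f,\varphi$ supported in $K_0$, and for $g$ near $e$,
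\[
\|R_g(f*\varphi)-f*\varphi\|_2^2\leq C\,d(g,e)\,\|f\|_2^2\|\varphi\|_2^2,
\]
where $C$ depends only on $H$ and $K_0$.
\end{lemma}

\begin{proof}
Write $\Phi=f*\varphi$.

\emph{The group $\SU(2)$.} Normalise Haar measure to have mass $1$. Let $\pi_n$ be the irreducible representation of dimension $n$, and put $\widehat f(n)=\int f(x)\pi_n(x)\,dx$. Plancherel's formula is $\|f\|_2^2=\sum_nn\|\widehat f(n)\|_{HS}^2$, so $n\|\widehat f(n)\|_{HS}^2\leq\|f\|_2^2$. The weights of $\pi_n$ are $O(n)$. Hence the operator norm of $\pi_n(g^{-1})-I$ is at most $\min(2,Cn\,d(g,e))$, and its square is $O(n\,d(g,e))$. Therefore
\begin{align*}
\|R_g\Phi-\Phi\|_2^2
&=\sum_nn\,\bigl\|\widehat f(n)\widehat\varphi(n)(\pi_n(g^{-1})-I)\bigr\|_{HS}^2\\
&\lesssim d(g,e)\,\|f\|_2^2\sum_nn\|\widehat\varphi(n)\|_{HS}^2,
\end{align*}
which is the desired bound.

\emph{The group $\SL_2(\R)$.} For $\xi=(\xi_1,\xi_2)\neq0$ and $t\in\R$ put
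\[
m(\xi)=\begin{pmatrix}\xi_1&-\xi_2/|\xi|^2\\ \xi_2&\xi_1/|\xi|^2\end{pmatrix},\qquad
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\]
Every element of $H$ is uniquely of the form $m(\xi)u_t$, and $d\xi\,dt$ is a Haar measure. A hat will denote the Fourier transform in $t$. With $k(\xi,\eta,t)=f(m(\xi)u_tm(\eta)^{-1})$, we have
\[
\widehat\Phi(\xi,\tau)=\int_\Omega\widehat k(\xi,\eta,\tau)\,\widehat\varphi(\eta,\tau)\,d\eta,
\]
where $\Omega$ is the compact set of first columns of matrices in $K_0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\int|\widehat\Phi(\xi,\tau)|^2d\xi\leq N_\Omega(\tau)\int|\widehat\varphi(\eta,\tau)|^2d\eta,\qquad
N_\Omega(\tau)=\int_\Omega\int|\widehat k(\xi,\eta,\tau)|^2\,d\xi\,d\eta .
\end{equation}

For $r>0$ we have $m(r\xi)=m(\xi)\operatorname{diag}(r,r^{-1})$, and so $k(r\xi,r\eta,t)=k(\xi,\eta,r^2t)$. It follows that $\widehat k(\xi,\eta,\tau)=r^2\,\widehat k(r\xi,r\eta,r^2\tau)$, and hence
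\[
N_\Omega(\tau)=N_{r\Omega}(r^2\tau).
\]
Let $\Omega'$ be the union of the sets $r\Omega$ with $1\leq r^2\leq2$, and average over $r^2\in[1,2]$. Plancherel's theorem in $t$ and right invariance of Haar measure give
\[
N_\Omega(\tau)\leq\frac1{|\tau|}\int_\R N_{\Omega'}(\tau')\,d\tau'=\frac{|\Omega'|}{|\tau|}\,\|f\|_2^2 .
\]
In our coordinates $R_{u_h}$ is translation by $h$ in the variable $t$. Since $|e^{2\pi ih\tau}-1|^2\leq4\pi|h\tau|$, inequality \eqref{cs} now yields
\[
\|R_{u_h}\Phi-\Phi\|_2^2\leq4\pi|\Omega'|\,|h|\,\|f\|_2^2\|\varphi\|_2^2 .
\]

Let $\kappa\in\mathrm{SO}(2)$. Applying this bound with $R_{\kappa^{-1}}\varphi$ in place of $\varphi$, and with $K_0$ enlarged to $K_0\,\mathrm{SO}(2)$, gives the same estimate for $\kappa u_h\kappa^{-1}$. For the rotation angles $0$, $\pi/4$ and $\pi/2$, the generators of these three one-parameter groups form a basis of $\mathfrak{sl}_2(\R)$. So every $g$ near $e$ is a product of three elements, one from each group, with parameters $O(d(g,e))$. The triangle inequality completes the proof.
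\end{proof}

\end{document}
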